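\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,parskip,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{A note on the Erd\H{o}s shortest path problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s asked how long the shortest path from the origin to the unit circle inside $\{|p|\le 1\}$ can be, when $p$ is a monic polynomial of degree $n$ with all its zeros in the closed unit disc. We show that the growth is of power type: the extremal length lies between $cn^{1/12}$ and $Cn^{1/2-\delta}$ for an absolute constant $\delta>0$. The best previous bounds were $c\sqrt{\log n}$ and $\pi n$. The long paths are produced by interpolation at weighted Fekete points near the Koch curve.
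\end{abstract}
\maketitle

\section{Introduction}

Write $\D$ for the open unit disc and $\mathscr{P}_n$ for the set of monic polynomials of degree $n$ with all zeros in $\overline{\D}$. For $p\in\mathscr{P}_n$, the set
\[
E_p=\{z\in\overline{\D}: |p(z)|\le 1\}
\]
contains the origin. Clunie and Netanyahu showed that it even contains a path from the origin to the unit circle (see \cite[Problem 4.22]{Hayman}). This note is about the quantities
\[
\ell(p):=\inf\{\text{length of a path in $E_p$ from $0$ to $\partial\D$}\},\qquad S(n):=\sup_{p\in\mathscr{P}_n}\ell(p).
\]

In \cite[Problem 4.22]{Hayman}, Erd\H{o}s asked for the size of $S(n)$. He expected it to tend to infinity, though not too fast. The problem was reprinted in \cite{HL}, and it is number $1120$ in the collection \cite{Bloom}. We separate it into two questions.
\begin{enumerate}[(I)]
\item Does $S(n)$ tend to infinity?
\item On what scale does it grow? In particular, is the growth slower than every power of $n$?
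\end{enumerate}
Pendyala \cite{Pendyala} recently answered (I) by proving that
\[
c\sqrt{\log n}\le S(n)\le \pi n
\]
for large $n$. To our knowledge these are the best bounds to date, and for (II) they allow anything from logarithmic to linear growth. We improve both. Theorems \ref{main} and \ref{upper} below give absolute constants $c,C,\delta>0$ such that, for all large $n$,
\begin{equation}\label{powerlaw}
c\,n^{1/12}\le S(n)\le C\,n^{1/2-\delta}.
\end{equation}
Thus $\log S(n)$ is of exact order $\log n$, and this answers (II). We do not determine the precise exponent.

The lower bound uses an idea from the work of Ghosh and Ramachandran \cite{GR} on the minimal area problem. They observe that moving a single Fekete point gives a lower bound for the derivative of the Fekete polynomial at each zero, and that this confines its lemniscate to tiny discs about the zeros, however rough the underlying set is. We run this argument with a weight and apply the minimum principle outside the tiny discs. The result, Lemma \ref{fekete}, approximates a function with small \emph{relative} error on a thin neighbourhood of a fractal arc, even though the modulus of the function varies exponentially along the arc. This lets us build two walls that follow the Koch curve and leave only a narrow corridor between them.

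The general plan of finding a polynomial with positive real part on a system of walls, and then converting it to one with zeros on the unit circle, comes from \cite{Pendyala}. There the walls form a circular maze, which needs degree $e^{CL^2}$ to force length $L$. Weighted approximation by means of Hermite's formula is classical; see \cite{Walsh, PV}.

For the upper bound, a length--area argument gives the exponent $1/2$. Arguments of this kind are familiar from the study of asymptotic paths \cite{Chang}. The main work in Section \ref{secupper} is to get below $1/2$. The situation resembles Littlewood's problem on the integral $\int_{\D}|p'|/(1+|p|^2)$. There the elementary bound $C\sqrt n$ was improved to $o(\sqrt n)$ by Eremenko and Sodin \cite{ES} and to $Cn^{1/2-\delta}$ by Lewis and Wu \cite{LW}, while Eremenko \cite{Eremenko} used fractal sets to obtain a power lower bound. Our multiscale argument is in the spirit of these papers and of Bourgain's work \cite{Bourgain}, but it uses none of their results.

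We fix some notation. Area measure is denoted by $m$. By a \emph{continuum} we mean a compact connected set $K\subset\C$ with more than one point and with connected complement. Let $\phi$ map the complement of $K$ conformally onto $\{|w|>1\}$ with $\phi(\infty)=\infty$. The Green function of $K$ is $g=\log|\phi|$, extended continuously by $0$ on $K$. For $\eps>0$ the set
\[
D_\eps=\{z\in\C: g(z)<\eps\}
\]
is a Jordan domain with analytic boundary. We write $d_\eps(a,b)$ for the infimum of the lengths of paths from $a$ to $b$ in $D_\eps$. The letters $c,C$ stand for positive constants that may change from line to line. They may depend on $K$ in Section \ref{secmain} and are absolute elsewhere.

\section{Paths near the Koch curve are long}

If $K$ is a rectifiable arc, the distance $d_\eps$ between its endpoints stays bounded as $\eps\to0$. For the Koch curve it grows like a power of $1/\eps$, and we need an explicit exponent.

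\begin{example}\label{koch}
Put $\lambda=e^{i\pi/6}/\sqrt3$, $T_1(z)=\lambda\bar z$ and $T_2(z)=\lambda+\bar\lambda\bar z$. The Koch curve from $0$ to $1$ is the arc $K$ with $K=T_1(K)\cup T_2(K)$. Let $\kappa=(63/20)^3$. We will show that there is $c_0>0$ such that, for all large $k$,
\begin{equation}\label{kochlength}
d_{\eps_k}(0,1)\ge c\,(4/3)^k,\qquad\text{where }\eps_k=c_0\kappa^{-k}.
\end{equation}

Let $\Sigma$ be the open snowflake built on the triangle with vertices $0,1,e^{-i\pi/3}$. Its centre is $o=\bar\lambda$, and $K$ is one of its three sides. We call the six points of $\partial\Sigma$ farthest from $o$ its \emph{tips}. The curve $\partial\Sigma$ is a quasicircle, so it has the following standard properties for $0<r\le1$ (see \cite{GH, JK}).
\begin{enumerate}[(a)]
\item If two points divide $\partial\Sigma$ into arcs that both have diameter at least $r$, then they are at least $cr$ apart.
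\item Every disc of radius $r$ contains a point at distance at least $cr$ from $\partial\Sigma$.
\item Let $A\ge1$. Suppose $z,z'$ lie in the same component of $\C\setminus\partial\Sigma$, both at distance at least $r/A$ from $\partial\Sigma$, and $|z-z'|\le Ar$. Then $v(z)\le C_A\,v(z')$ for every positive harmonic function $v$ on that component.
\end{enumerate}

The main point is the inclusion
\begin{equation}\label{inclusion}
D_{\eps_k}\subset\{z:\dist(z,K)<3^{-k}\}.
\end{equation}
Let us first see why it implies \eqref{kochlength}. Write $K$ as the union of its $4^j$ consecutive copies $K_1,\dots,K_{4^j}$ of diameter $3^{-j}$, where $j=k-k_0$. Let $N_i$ be the closed $3^{-k}$-neighbourhood of $K_i$. By (a), we can fix $k_0$ so that $\dist(N_i,N_{i'})\ge3^{-k}$ whenever $|i-i'|\ge2$. A path from $0$ to $1$ in $\bigcup N_i$ is connected, so it meets every $N_i$. In particular it visits all the $N_i$ with $i$ odd, and its length is at least $(4^j/2-1)3^{-k}$. This gives \eqref{kochlength}.

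To prove \eqref{inclusion}, we use the familiar dissection of a closed snowflake into seven snowflakes with disjoint interiors. Six of them are its images under the homotheties of ratio $1/3$ centred at the tips. The seventh is a concentric copy, scaled by $1/\sqrt3$ and turned through $\pi/6$. For a word $\alpha=i_1\dots i_l$ in the letters $1,2$, put $T_\alpha=T_{i_1}\circ\dots\circ T_{i_l}$, $\Sigma_\alpha=T_\alpha(\Sigma)$ and $o_\alpha=T_\alpha(o)$. The four maps with $l=2$ are
\[
z/3,\qquad (1+e^{i\pi/3}z)/3,\qquad \lambda+e^{-i\pi/3}z/3,\qquad (2+z)/3.
\]
They send $\Sigma$ to the pieces at the tips $0,\lambda,\lambda,1$ respectively. Also, $\Sigma_1$ and $\Sigma_2$, whose centres are $o+\frac23e^{2\pi i/3}$ and $o+\frac23e^{\pi i/3}$, are outer pieces of the larger snowflake that has $\Sigma$ as its central piece. Therefore $\Sigma_\alpha\subset\Sigma$ when $\alpha$ has even length, and $\Sigma_\alpha\subset\C\setminus\overline\Sigma$ when $\alpha$ has odd length. In both cases $g\circ T_\alpha$ is positive and harmonic in $\Sigma$.

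If $\beta$ has length two, then $o_\beta$ lies two thirds of the way from $o$ to a tip. The snowflake contains the open rhombus that has angles $\pi/3$ at this tip and at the opposite one. Up to a similarity, the Schwarz--Christoffel map $s\mapsto\int_0^s(2\cosh t)^{-1/3}dt$ takes the strip $|\operatorname{Im}s|<\pi/2$ onto this rhombus. Put $J(s)=\int_s^\infty(2\cosh t)^{-1/3}dt$. Then $o$ corresponds to $s=0$, and $o_\beta$ to the number $s_0>0$ with $J(s_0)=J(0)/3$. Since
\[
J(s_0)\le3e^{-s_0/3},\qquad J(0)\ge\int_0^\infty e^{-t/3}\Big(1-\frac{e^{-2t}}3\Big)dt=\frac{20}7,
\]
we have $e^{s_0}\le\kappa$. Harnack's inequality for the strip reads $v(s_0)\ge e^{-s_0}v(0)$. Hence $g(o_{\alpha\beta})\ge\kappa^{-1}g(o_\alpha)$, and by induction
\begin{equation}\label{centres}
g(o_\alpha)\ge c\,\kappa^{-k}\qquad\text{if $\alpha$ has length $2k$ or $2k+1$.}
\end{equation}

Now suppose $\dist(z,K)=r:=3^{-k}$. By (b) there is $z'\in B(z,r/2)$ with $\dist(z',\partial\Sigma)\ge cr$, and Harnack's inequality gives $g(z)\ge g(z')/3$. A point of $K$ nearest to $z$ belongs to $T_\alpha(K)$ for some $\alpha$ of length $2k+1$. Let $\alpha'$ consist of the first $2k$ letters of $\alpha$. The points $o_\alpha$ and $o_{\alpha'}$ lie on opposite sides of $\partial\Sigma$, at distance at least $cr$ from it, and within $3r$ of $z'$. Applying (c) to whichever of them is on the same side as $z'$, and using \eqref{centres}, we get $g(z)\ge c_0\kappa^{-k}$. So the connected set $D_{\eps_k}\supset K$ contains no point at distance exactly $3^{-k}$ from $K$, and \eqref{inclusion} follows.
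\end{example}

\section{Main theorem}\label{secmain}

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that for every large $n$, some monic polynomial $p$ of degree $n$ with all its zeros on the unit circle satisfies $\ell(p)\ge cn^{1/12}$. In particular, $S(n)\ge cn^{1/12}$.
\end{thm}

We deduce this from a statement that holds for every continuum.

\begin{prop}\label{transfer}
Let $K\subset B(0,1/2)$ be a continuum containing $0$ and a point $b\ne0$. There are constants $C,\eps_0>0$, depending only on $K$, with the following property. If $0<\eps<\eps_0$ and $n\ge C\eps^{-1}\log(1/\eps)$, then some monic polynomial $p$ of degree $n$ with all its zeros on the unit circle satisfies
\[
\ell(p)\ge d_\eps(0,b)-1.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Scale the Koch curve by $1/4$ and take $b=1/4$. Given $n$, choose $k$ with $(4/3)^{12k}\le n<(4/3)^{12(k+1)}$. Since
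\[
\kappa=31.25\ldots<31.56\ldots=(4/3)^{12},
\]
we have $n\ge C\eps_k^{-1}\log(1/\eps_k)$ when $n$ is large. Proposition \ref{transfer} and \eqref{kochlength} then give a polynomial with $\ell(p)\ge c(4/3)^k-1$, and this is at least a constant multiple of $n^{1/12}$.
\end{proof}

Two lemmas go into Proposition \ref{transfer}. The first is where Fekete points enter. From now on $\eps$ is so small that $\eps<1/e$ and $D_{2\eps}\subset B(0,1/2)$.

\begin{Lemma}\label{fekete}
Let $K\subset B(0,1/2)$ be a continuum. There are constants $A\ge 1$ and $\eps_0>0$, depending only on $K$, such that the following holds for $0<\eps<\eps_0$. Let $H$ be holomorphic, injective and zero-free in $D_{2\eps}$, and put $h=H^6$ and $L=\overline{D_\eps}$. Then
\begin{equation}\label{range}
\max_L|h|\le e^{96\pi/\eps}\min_L|h|,
\end{equation}
and there is a polynomial $P$ of degree less than $N=\lceil A\eps^{-1}\log(1/\eps)\rceil$ with
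\[
|P/h-1|\le1/10\quad\text{on }L.
\]
\end{Lemma}

\begin{proof}
Let $\psi=\phi^{-1}$ and $\Gamma=\{g=3\eps/2\}$. L\"owner's distortion theorem (see \cite[Chapter 3]{Pommerenke}) says that
\[
1-|w|^{-2}\le\frac{|\psi'(w)|}{|\psi'(\infty)|}\le\frac1{1-|w|^{-2}},\qquad |w|>1.
\]
Hence $\Gamma$ has length at most $C/\eps$, and $|\nabla g|\le C/\eps$ outside $L$. For small $\eps$, both bounds are less than $N$, and $1/N<\eps/2$. With $\rho=N^{-2}$ it follows that
\begin{equation}\label{collar}
g(z)\le\eps+1/N<3\eps/2\qquad\text{whenever }\dist(z,L)\le\rho.
\end{equation}

\textbf{Step 1: a subharmonic extension of $\log|h|$.} Since $D_{2\eps}$ is simply connected, $F=(\log h)\circ\psi$ is single valued in the annulus $1<|w|<e^{2\eps}$. If $|w|=e^{7\eps/4}$, then $H\circ\psi$ is injective and zero-free in $B(w,\eps|w|/4)$. Koebe's one-quarter theorem therefore gives
\begin{equation}\label{bloch}
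|wF'(w)|\le 96/\eps,\qquad |w|=e^{7\eps/4}.
\end{equation}
So the oscillation of $\log|h|$ on the curve $\{g=7\eps/4\}$ is at most $96\pi/\eps$, and \eqref{range} follows from the maximum principle.

Split the Laurent series as $F=F_++F_-$, where $F_+$ collects the positive powers. Then $wF_+'(w)$ is the Cauchy integral of $\xi F'(\xi)$ over $|\xi|=e^{7\eps/4}$. By \eqref{bloch},
\[
|wF_+'(w)|\le C\eps^{-1}\log(1/\eps)\le N/4,\qquad|w|\le e^{3\eps/2},
\]
once $A$ is large. We fix such an $A\ge32$. Put $\Phi=\log|h|$ on $L$. For $z\notin L$, write $w=\phi(z)$ and $w^*=e^{2\eps}/\bar w$, and put
\[
\Phi(z)=N(g(z)-\eps)+\re\big(F_-(w)+F_+(w^*)\big).
\]
Then $\Phi$ is continuous in $\C$ and harmonic off $\partial L$, and $\Phi(z)-N\log|z|$ is bounded near infinity. The function $\Theta=\Phi-\log|h|$ vanishes on $L$. In $D_{2\eps}\setminus L$ it equals $N(g-\eps)+\re(F_+(w^*)-F_+(w))$. The points $w$ and $w^*$ lie on one ray from the origin, and $\log|w/w^*|=2(g-\eps)$. Thus
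\begin{equation}\label{theta}
\tfrac12N(g-\eps)\le\Theta\le2N(g-\eps)\qquad\text{where }\eps\le g\le3\eps/2.
\end{equation}
In particular, near $\partial L$ the function $\Phi$ lies above the harmonic function $\log|h|$, with equality on $\partial L$. Hence $\Phi$ is subharmonic in $\C$.

\textbf{Step 2: the weighted Fekete polynomial.} Choose $z_1,\dots,z_N\in L$ to maximize
\[
\prod_{j<k}|z_j-z_k|\cdot\prod_j|h(z_j)|^{-1}.
\]
Put $f_N(z)=\prod_j(z-z_j)$, $G=f_N/h$ and $M=\max_L|G|$. Replacing $z_j$ by another point $z\in L$ cannot increase the product, which means that $|G(z)|\le|z-z_j|\,|G'(z_j)|$. As $L$ has diameter at most $1$, we obtain
\begin{equation}\label{derivative}
|G'(z_j)|\ge M,\qquad 1\le j\le N.
\end{equation}

Consider $v=\log|f_N|-\Phi$, which equals $\log|G|-\Theta$ in $D_{2\eps}$. It is harmonic outside $L$, including at infinity, and is at most $\log M$ on $L$. So $v\le\log M$ everywhere. By \eqref{collar} and \eqref{theta}, we have $\Theta\le2$, and hence $|G|\le e^2M$, on each disc $B(z_j,\rho)$. Let $\rho'=\rho^2/30$. Cauchy's estimates and \eqref{derivative} give
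\[
|G(z)|\ge M\rho'-2e^2M(\rho'/\rho)^2\ge M\rho'/2\qquad\text{for }|z-z_j|=\rho'.
\]
Thus $v\ge\log(M\rho'/2)-2$ on these $N$ circles. Outside the discs they bound, $v$ is superharmonic by Step 1, so the same inequality holds there by the minimum principle. In particular it holds on $\Gamma$, and \eqref{theta} yields
\begin{equation}\label{large}
|G|\ge\frac{M}{450N^4}\,e^{N\eps/4}\qquad\text{on }\Gamma.
\end{equation}

\textbf{Step 3: interpolation.} Let $P$ be the polynomial of degree less than $N$ that agrees with $h$ at $z_1,\dots,z_N$. Hermite's remainder formula, divided by $h(z)$, reads
\[
1-\frac{P(z)}{h(z)}=\frac1{2\pi i}\int_\Gamma\frac{G(z)}{G(\xi)}\,\frac{d\xi}{\xi-z},\qquad z\in L.
\]
The curve $\Gamma$ has length at most $N$, and its distance from $L$ is at least $N^{-2}$. By \eqref{large}, the right side is at most $72N^7e^{-N\eps/4}\le72N^7\eps^8$ in modulus. This tends to $0$ with $\eps$.
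\end{proof}

The second lemma moves the zeros to the unit circle, using the classical device of adding a polynomial to its reciprocal.

\begin{Lemma}\label{circle}
Let $V$ be a polynomial of degree at most $N$ with $V(0)=0$ and $|V|\le B$ on $\overline\D$. Suppose $\re V\ge1/2$ on a nonempty set $W\subset B(0,1/2)$. If $2^{n-N}\ge8B$, then there is a monic polynomial $p$ of degree $n$, with all its zeros on the unit circle, such that $|p|>1$ on $W$.
\end{Lemma}

\begin{proof}
Note that $B\ge1/2$, so $n>N$. Put $q=1+V/(2B)$ and
\[
p(z)=q(z)+z^n\,\overline{q(1/\bar z)}.
\]
Then $p$ is monic of degree $n$ and $p(0)=1$. The function $p/q-1$ is holomorphic on $\overline\D$, has modulus $1$ on $\partial\D$, and vanishes to order at least $n-N$ at $0$. Hence $|p/q-1|\le|z|^{n-N}$ in $\D$, and $p$ has no zeros there. The moduli of the zeros of $p$ have product $1$, so they all equal $1$. Finally, on $W$,
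\[
|p|\ge\Big(1+\frac1{4B}\Big)\Big(1-\frac1{8B}\Big)>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $\chi$ map $D_\eps$ conformally onto $\D$, with $\chi(b)=0$ and $\chi(0)=-x$, where $0<x<1$. Since $|\chi^{-1}|<1/2$, the Schwarz--Pick lemma shows that
\begin{equation}\label{nearb}
d_\eps(z,b)\le\int_0^{3/4}\frac{ds}{2(1-s^2)}<1\qquad\text{if }|\chi(z)|\le3/4.
\end{equation}
If $x\le3/4$, then $d_\eps(0,b)<1$ and there is nothing to prove. So assume $x>3/4$, and put $t=1-x^2<1/2$.

On the annulus $1<|w|<e^\eps$, the function $\chi\circ\phi^{-1}$ omits the values $0$ and $-x$, because $b$ and $0$ belong to $K$. Reflecting in the circle $|w|=e^\eps$, we extend $\chi$ to an injective holomorphic function on $D_{2\eps}$ that omits $-1/x$. Consequently
\[
H=1+x\chi
\]
satisfies the hypotheses of Lemma \ref{fekete}. It maps $D_\eps$ onto $B(1,x)$, with $H(0)=t$ and $H(b)=1$.

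A point $se^{i\theta}$ with $s>0$ lies in $B(1,x)$ exactly when $s+t/s<2\cos\theta$. For $4t/5\le s\le1$, convexity gives $s+t/s\le1.65<\sqrt3$. So $B(1,x)$ contains the annular sector
\[
X=\{se^{i\theta}:4t/5\le s\le1,\ |\theta|\le\pi/6\}.
\]
Our corridor is the compact set $H^{-1}(X)\subset D_\eps$, which has $0$ as an interior point. Let $W$ be the part of its boundary that corresponds to the two radial sides and the inner arc of $X$.

Take $P$ and $N$ from Lemma \ref{fekete} and set $V=1-P/P(0)$. On $\overline{D_\eps}$ we have
\[
V=1-(H/t)^6(1+e_1),\qquad\text{with }|e_1|\le2/9.
\]
On the radial sides $(H/t)^6$ is negative, so $\re V>1$ there. On the inner arc, $|V-1|\le\frac{11}9(\frac45)^6<\frac12$. Thus $\re V\ge1/2$ on $W$. By \eqref{range}, $|V|\le1+2e^{96\pi/\eps}$ on $K$. The Bernstein--Walsh inequality $|V|\le e^{Ng}\max_K|V|$ \cite[Theorem 5.5.7]{Ransford} then gives $|V|\le e^{CN}$ on $\overline\D$. So if $n\ge C\eps^{-1}\log(1/\eps)$ with $C$ large, Lemma \ref{circle} supplies a monic $p$ of degree $n$, with zeros on $\partial\D$, such that $|p|>1$ on $W$.

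Take any path in $E_p$ from $0$ to $\partial\D$, and stop it at the first point $z$ where it meets the boundary of the corridor. Since $z\notin W$, the point $H(z)$ is on the outer arc of $X$. Hence $|\chi(z)|\le\pi/(6x)<3/4$. The stopped path lies in $D_\eps$, so by \eqref{nearb} its length is at least $d_\eps(0,z)\ge d_\eps(0,b)-1$.
\end{proof}

\section{An upper bound below the square root}\label{secupper}

We now show that no choice of walls can force a length close to $\sqrt n$.

\begin{thm}\label{upper}
There are absolute constants $C,\delta>0$ such that $S(n)\le Cn^{1/2-\delta}$ for all $n$.
\end{thm}

The path will be found by averaging over a family of curves. The average length is controlled by the following inequality.

\begin{prop}\label{logder}
There are absolute constants $C,\delta>0$ with the following property. If a nonconstant polynomial $q$ of degree at most $n$ is injective on a measurable set $\Omega\subset\D$, then
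\[
\int_\Omega\Big|\frac{q'}{q}\Big|\,dm\le Cn^{1/2-\delta}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $p(z)=\prod_j(z-a_j)\in\mathscr{P}_n$. As in \cite{Pendyala}, we pass to $p^*(z)=\prod_j(1-\bar a_jz)$. This polynomial has no zeros in $\D$, and $|p|\le|p^*|$ on $\overline\D$. If $p^*\equiv1$, then $\ell(p)=1$. Otherwise consider the rational function
\[
\tau=\frac{1-p^*}{p^*},\qquad\tau(0)=0,\quad\tau(\infty)=-1.
\]
From the open right half-plane, remove the ray $\{sv:s\ge1\}$ for each critical value $v$ of $\tau$ that lies in it. What remains is a simply connected domain $U$ over which $\tau$ is an unbranched covering. As $\tau(0)=0$, there is a branch $\sigma:U\to\C$ of $\tau^{-1}$ with $\sigma(\zeta)\to0$ as $\zeta\to0$. Both $p^*$ and $1-p^*$ are injective on $\Omega=\sigma(U)\cap\D$.

For all but finitely many $\theta\in(-\pi/2,\pi/2)$, the curve $s\mapsto\sigma(se^{i\theta})$ is defined for all $s>0$. Along it, $|p^*|=|1+se^{i\theta}|^{-1}\le1$. The curve starts at $0$ and converges to a zero of $p^*$, which lies outside $\D$. Its part up to the first meeting with $\partial\D$ is therefore a path in $E_p$. Integrating over $\theta$ and changing variables, we get
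\[
\pi\,\ell(p)\le\int_{\tau(\Omega)}\frac{|\sigma'(\zeta)|}{|\zeta|}\,dm(\zeta)=\int_\Omega\Big|\frac{\tau'}\tau\Big|\,dm
\le\int_\Omega\Big|\frac{(1-p^*)'}{1-p^*}\Big|\,dm+\int_\Omega\Big|\frac{(p^*)'}{p^*}\Big|\,dm.
\]
Proposition \ref{logder} applies to both terms.
\end{proof}

It remains to prove Proposition \ref{logder}. We may assume $n\ge2$. Let $\zeta_j$ be the zeros of $q$, repeated according to multiplicity, and put
\[
R(z)=\frac{q'(z)}{q(z)}=\sum_j\frac1{z-\zeta_j}.
\]
For a closed square $Q$, let $sQ$ be the concentric square $s$ times as large, and let
\[
w(Q)=\int_{3Q}|R|\,dm>0.
\]
The \emph{triadic subsquares} of $Q$ are $Q$ itself and the squares obtained from it by repeated division into nine equal parts. We will use the elementary bound
\begin{equation}\label{kernel}
\int_Y\frac{dm(z)}{|z-\zeta|}\le2\sqrt{\pi\,m(Y)},
\end{equation}
valid for every measurable $Y$ and every $\zeta$, together with two local estimates that are proved at the end of the section.

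\begin{Lemma}\label{local}
Let $Q$ be a square of side $r\le2$.
\begin{enumerate}[(i)]
\item On the set of points of $Q$ at distance at least $n^{-2}$ from all the $\zeta_j$, the oscillation of $\log|q|$ is at most $Cr^{-1}w(Q)\log n$.
\item Let $\nu$ be an absolutely continuous probability measure on $Q$ such that $\nu(Q')\le(r'/r)^{3/2}$ for every triadic subsquare $Q'$, where $r'$ is the side of $Q'$. Let $\eta=3^{-l}$ with $l$ a positive integer, and let $Q_z$ be the triadic subsquare of side $\eta r$ containing $z$. Then, with an absolute constant $C_1$,
\[
\int\bigg(\frac1{m(Q_z)}\int_{Q_z}|R(y)-R(z)|\,dm(y)\bigg)d\nu(z)\le C_1\,\eta^{1/2}\,\frac{w(Q)}{r^2}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{logder}]
The discs $B(\zeta_j,n^{-2})$ have total area at most $\pi n^{-3}$. By \eqref{kernel}, they contribute at most $2\pi$ to the integral, so we may assume that $\Omega$ avoids them. Since $q$ is injective on $\Omega$, for every interval $I$ we have
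\[
\int_{\Omega\cap\{\log|q|\in I\}}|R|^2\,dm\le\int_{\{\log|\zeta|\in I\}}\frac{dm(\zeta)}{|\zeta|^2}=2\pi|I|.
\]
Fix $T\ge1$ and let $Y=Y_T=\{z\in\Omega:T\le|R(z)|<2T\}$. By Lemma \ref{local}(i), every square $Q$ of side $r\le2$ satisfies
\begin{equation}\label{area}
m(Y\cap Q)\le C\,\frac{w(Q)}{rT^2}\log n.
\end{equation}
For $Q_0=[-1,1]^2$ we have $w(Q_0)\le Cn$ by \eqref{kernel}, and so
\begin{equation}\label{first}
m(Y_T)\le CnT^{-2}\log n.
\end{equation}
This says nothing when $T$ is about $\sqrt n$, and we need a second estimate for that range.

Fix $\eta=3^{-l}$ with $C_1\eta^{1/2}\le e^{-80}/4$. Then fix $\gamma\in(0,1/80]$ with $\eta^{-4\gamma}\le1+\eta^2/2$. Both are absolute constants.

\textbf{Claim:} For every $T\ge1$,
\begin{equation}\label{second}
m(Y_T)\le C\,(nT^{-3})^\gamma\log n.
\end{equation}

Granting this, put $T_0=n^{(1-\gamma)/(2-3\gamma)}$. We sum over $T=1,2,4,\dots$, using \eqref{second} for $T\le T_0$ and \eqref{first} for $T>T_0$. This gives
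\[
\int_\Omega|R|\,dm\le\pi+\sum_T2T\,m(Y_T)\le C\Big(n^\gamma T_0^{1-3\gamma}+\frac n{T_0}\Big)\log n
\le C\,n^{\frac12-\frac\gamma{4-6\gamma}}\log n,
\]
which proves the proposition with $\delta=\gamma/4$.

\textbf{Proof of the claim:} We may assume $m(Y)>0$. For a triadic subsquare $Q$ of $Q_0$ with side $r$, define
\[
\Lambda(Q)=\frac{m(Y\cap Q)}{r^{2-4\gamma}\,w(Q)^\gamma}.
\]
Since $w(Q)\ge T\,m(Y\cap Q)$, we have $\Lambda(Q)\le r^{2\gamma}$. Hence $\Lambda$ attains its maximum. Let $Q$ be a maximizing square, let $r$ be its side, and let $\nu$ be normalized area measure on $Y\cap Q$. If $Q'$ is a triadic subsquare of $Q$ with side $r'$, then $3Q'\subset3Q$, and maximality gives
\begin{equation}\label{frostman}
\nu(Q')\le\Big(\frac{r'}r\Big)^{2-4\gamma}\Big(\frac{w(Q')}{w(Q)}\Big)^\gamma\le\Big(\frac{r'}r\Big)^{2-4\gamma}.
\end{equation}
We use this at two scales.

First take $r'=r/3$. The central one of the nine subsquares has $3Q'=Q$. Put $\beta=w(Q)^{-1}\int_Q|R|\,dm$. Summing \eqref{frostman} over the nine squares gives $1\le3^{4\gamma-2}(8+\beta^\gamma)$. Therefore
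\[
\beta^\gamma\ge9\cdot3^{-4\gamma}-8\ge1-40\gamma\ge e^{-80\gamma},
\]
that is,
\begin{equation}\label{doubling}
\int_Q|R|\,dm\ge e^{-80}\,w(Q).
\end{equation}

Next take $r'=\eta r$. Each of the $\eta^{-2}$ subsquares has $\nu$-measure at most $\eta^2(1+\eta^2/2)$. The total mass is $1$, so each also has $\nu$-measure at least $1-(1-\eta^2)(1+\eta^2/2)\ge\eta^2/2$. Recall that $|R|<2T$ almost everywhere with respect to $\nu$. Lemma \ref{local}(ii), which applies by \eqref{frostman}, now gives
\[
\frac1{2r^2}\int_Q|R|\,dm\le\int\bigg(\frac1{m(Q_z)}\int_{Q_z}|R|\,dm\bigg)d\nu(z)\le2T+\frac{e^{-80}}4\cdot\frac{w(Q)}{r^2}.
\]
Comparing this with \eqref{doubling}, we find $w(Q)\le8e^{80}\,Tr^2$.

We now have three upper bounds for $m(Y\cap Q)$. The first is \eqref{area}. The second is $C(r/T)\log n$, obtained by inserting the last inequality into \eqref{area}. The third is $r^2$. Their geometric mean with weights $\gamma,\gamma,1-2\gamma$ gives
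\[
m(Y\cap Q)\le C\Big(\frac{w(Q)}{rT^2}\Big)^\gamma\Big(\frac rT\Big)^\gamma r^{2-4\gamma}\log n.
\]
Thus $\Lambda(Q_0)\le\Lambda(Q)\le CT^{-3\gamma}\log n$. Since $w(Q_0)\le Cn$, this proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $k$ be the number of zeros of $q$ in $2Q$. By the argument principle, $2\pi k\le\int_{\partial(sQ)}|R|\,|dz|$ for almost every $s\in(2,3)$. Integrating in $s$ gives $k\le w(Q)/(\pi r)$. Write
\[
R(z)=\sum_{\zeta_j\in2Q}\frac1{z-\zeta_j}+R_0(z).
\]
The function $R_0$ is holomorphic on $2Q$, and $\int_{2Q}|R_0|\,dm\le Cw(Q)$ by \eqref{kernel}. Cauchy's estimates give
\[
|R_0|\le Cw(Q)/r^2\quad\text{and}\quad|R_0'|\le Cw(Q)/r^3\qquad\text{on }Q.
\]

On the set in (i), each of the $k$ functions $\log|z-\zeta_j|$ with $\zeta_j\in2Q$ lies between $-2\log n$ and $\log5$. The remaining part of $\log|q|$ has gradient of length $|R_0|$. This proves (i).

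In (ii), the term $R_0$ contributes at most $C\eta\,w(Q)/r^2$. For a single pole $\zeta$, the bound \eqref{kernel} shows that the average of $|y-\zeta|^{-1}$ over $Q_z$ is at most $C/(\eta r+|z-\zeta|)$. Hence
\[
\frac1{m(Q_z)}\int_{Q_z}\Big|\frac1{y-\zeta}-\frac1{z-\zeta}\Big|\,dm(y)\le\frac{C\eta r}{|z-\zeta|\,(\eta r+|z-\zeta|)}.
\]
The hypothesis on $\nu$ implies $\nu(B(\zeta,sr))\le Cs^{3/2}$ for all $s>0$. Splitting into dyadic annuli about $\zeta$, we see that the $\nu$-integral of the right side is at most
\[
\frac Cr\sum_{s\in2^{\mathbb Z}}\frac{\eta\,s^{1/2}}{\eta+s}\le\frac{C\eta^{1/2}}r.
\]
Summing over the $k$ poles proves (ii).
\end{proof}

\begin{remark}
The value of $\delta$ is effective but very small. Applying the proof of Theorem \ref{upper} to the polynomials of Theorem \ref{main} shows that the exponent in Proposition \ref{logder} cannot be lowered below $1/12$.
\end{remark}

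By \eqref{powerlaw}, every limit point of $\log S(n)/\log n$ lies in $[1/12,\,1/2-\delta]$. We do not know whether this ratio converges, and we do not expect either endpoint to be sharp.

\end{document}
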